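\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OP}{{\mathcal O}_{{\mathbb P}^n}}
\newcommand{\OX}{{\mathcal O}_X}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[ACM bundles of rank four]{Arithmetically Cohen-Macaulay bundles of
rank four on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every smooth hypersurface in $\PP^n$ with $n\geq 8$, the arithmetically
Cohen-Macaulay bundles of rank four are sums of line bundles. The bound on
$n$ is optimal in every degree $d\geq2$. This settles the conjecture of
Buchweitz, Greuel and Schreyer in rank four. In rank five we prove
splitting for $n\geq 10$.
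\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq 2$ over an
algebraically closed field of characteristic zero. For a vector bundle $E$
on $X$, put $\HH^i_*(E)=\bigoplus_t\HH^i(X,E(t))$. We call $E$
{\it arithmetically Cohen-Macaulay} (ACM) when these modules vanish for
$0<i<n-1$, and {\it split} when it is a direct sum of bundles $\OX(t)$.

Buchweitz, Greuel and Schreyer \cite[Conjecture B]{BGS} conjectured that an
ACM bundle of rank less than $2^{\lfloor (n-2)/2\rfloor}$ is split. In
ranks two and three this means splitting for $n\geq 6$. The rank two case is
due to Kleppe \cite{Kleppe}. Mohan Kumar, Rao and Ravindra \cite{MRR}
reproved it and extended it to general hypersurfaces of degree at least
three in $\PP^5$. The rank three case is due to Tripathi \cite{Tri2}. We
prove the next case of the conjecture, and part of the one after it.

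\begin{thm}\label{main}
Let $E$ be an ACM bundle on a smooth hypersurface $X\subset\PP^n$.
\begin{enumerate}
\item If $E$ has rank four and $n\geq 8$, then $E$ is split.
\item If $E$ has rank five and $n\geq 10$, then $E$ is split.
\end{enumerate}
\end{thm}

\noindent{\it Remarks}:
\begin{enumerate}
\item Part (1) fails for $n=7$ in every degree $d\geq2$, by the construction
of \cite{BGS}. The Fermat form in eight variables can be written as
$g_1h_1+\cdots+g_4h_4$ with non-constant forms $g_i,h_i$. Substituting these
in the $8\times 8$ matrix which presents a spinor bundle on the quadric
$\sum u_iv_i=0$ gives a non-split ACM bundle of rank four.

\item An inequality of Bruns \cite{Bruns} gives splitting in rank $r$ for
$n\geq 2r+2$. This is $n\geq 10$ in rank four and $n\geq 12$ in rank five.
A partial result in rank four is in \cite{Tri1}. More is known in the
special case of Ulrich bundles: there is a lower bound on the rank which is
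close to $n$ for large $n$ \cite{LRT}, and the conjectured bound holds when
$d$ is even \cite{DRV}. Theorem \ref{main} assumes nothing about the
resolution or the stability of $E$, and $X$ need not be general.

\item By passing to a general linear section, one sees that part (1) also
holds for graded maximal Cohen-Macaulay modules on any hypersurface $X$
whose singular locus has codimension at least eight in $X$.

\item For $n\geq8$ the conjecture predicts splitting in all ranks up to
seven. We do not settle rank five for $n=8,9$, and we prove nothing new in
rank six or more.
\end{enumerate}

Here is an outline of the proof of (1). Let $M=\HH^0_*(E)$. Since
$\Lambda^3E$ is a twist of $E^\vee$, it is ACM. Using two Koszul complexes,
we deduce that $M\otimes\HH^4_*(\Lambda^2E)$ is a quotient of a twist of
$\HH^0_*(E^\vee)$. The modules $M$ and $\HH^0_*(E^\vee)$ have the same number
of generators, so $\HH^4_*(\Lambda^2E)$ is cyclic, and we can compute the
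degree of its generator. A vanishing theorem then forces a relation of very
low degree among the generators of $M$, and likewise for the dual. In one of
the two bundles, the generators involved span a subsheaf of rank at most
two. But such generators satisfy no relation at all (Corollary \ref{free}).

The plan of taking exterior powers of the resolution in order to find a
cyclic cohomology module comes from \cite{MRR}. Exterior powers were used in
higher rank by Tripathi \cite{Tri1,Tri2}. Bounding the zero locus of a
minimal generator is an idea of Evans and Griffith \cite{EG}, and Le
Potier's vanishing theorem was applied to splitting problems by Ein
\cite{Ein}.

\section{Cohomology computations}

By the Lefschetz principle we may work over $\mathbb C$. Let $X$ be defined
by $f=0$, and assume from now on that $N=\dim X=n-1$ is at least five. Then
$\mathrm{Pic}\,X=\mathbb Z\cdot\OX(1)$. Let $R$ be the homogeneous
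coordinate ring of $X$ and $\mm$ its irrelevant ideal. We write $\mu$ for
the minimal number of generators of a graded module.

Two published theorems will be needed.

\begin{thm}[Le Potier, Sommese; see {\cite[Theorem 7.3.5]{Laz}}]\label{LP}
If $V$ is an ample vector bundle on a smooth complex projective variety $Y$,
then $\HH^i(\omega_Y\otimes\Lambda^kV)=0$ for $k>0$ and
$i+k>\operatorname{rank}V$.
\end{thm}

\begin{thm}[Tripathi \cite{Tri2}]\label{Tri}
On a smooth hypersurface of dimension at least five, an ACM bundle $E$ with
$\HH^i_*(\Lambda^2E)=0$ for $1\leq i\leq4$ is split. In particular, ACM
bundles of rank three are split.
\end{thm}

Let $E$ be a non-zero ACM bundle which is {\it reduced}, meaning that it has
no direct summand $\OX(t)$. Put $M=\HH^0_*(E)$ and $M^\vee=\HH^0_*(E^\vee)$.
The pairing $M^\vee\otimes M\to R$ then takes values in $\mm$. On $\PP^n$
there is a minimal resolution
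\begin{equation}\label{res}
0\to F_1=\bigoplus_{j=1}^\rho\OP(-b_j)\stackrel{\phi}{\to}
F_0=\bigoplus_{i=1}^\rho\OP(-a_i)\to E\to0 .
\end{equation}
There is also a matrix $\psi$ with $\phi\psi=\psi\phi=f$. Neither $\phi$ nor
$\psi$ has a non-zero constant entry \cite{Eis}. It follows that no row or
column of $\phi$ is divisible by $f$. The transpose of $\phi$ gives a
minimal resolution
\[
0\to F_0^\vee(-d)\to F_1^\vee(-d)\to E^\vee\to 0 .
\]
So $M^\vee$ also has $\rho$ minimal generators. Their degrees are the
$d-b_j$, and they satisfy non-trivial relations over $R$ in the degrees
$d-a_i$.

Denote restriction to $X$ by a bar and let $G=\coker\psi$. This is an ACM
bundle, and there are exact sequences
\begin{equation}\label{short}
0\to G\to\ol{F_0}\to E\to0,\qquad 0\to E(-d)\to\ol{F_1}\to G\to0 .
\end{equation}
They give exact Koszul complexes
\begin{gather}
0\to S^kG\to\ol{F_0}\otimes S^{k-1}G\to\cdots\to
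\Lambda^k\ol{F_0}\to\Lambda^kE\to0,\label{K0}\\
0\to(\Lambda^kE)(-kd)\to\Lambda^k\ol{F_1}\to\cdots\to
\ol{F_1}\otimes S^{k-1}G\to S^kG\to0.\label{K1}
\end{gather}
For $k=2,3$, define
\[
A_k=\ker(\Lambda^{k-1}\ol{F_0}\otimes G\to\Lambda^k\ol{F_0}),\qquad
B_k=\coker(\Lambda^k\ol{F_1}\to\Lambda^{k-1}\ol{F_1}\otimes G).
\]
The four bundles inside the parentheses are ACM. The connecting maps
therefore give degree preserving isomorphisms
\begin{align}
Q_k:=\coker\bigl(\Lambda^kM\to\HH^0_*(\Lambda^kE)\bigr)
&\cong\HH^2_*(A_k),\label{Q}\\
\HH^i_*(\Lambda^kE)&\cong\HH^{i+2}_*(A_k),\label{A}\\
\HH^i_*(B_k)&\cong\HH^{i+2}_*((\Lambda^kE)(-kd)),\label{B}
\end{align}
where $1\leq i\leq N-3$. The map in (\ref{B}) is still injective for
$i=N-2$.

We have $A_2=B_2=S^2G$, while $A_3$ and $B_3$ lie in exact sequences
\begin{gather}
0\to B_3\to\ol{F_1}\otimes S^2G\stackrel{p}{\to}S^3G\to0,\label{p}\\
0\to S^3G\stackrel{q}{\to}\ol{F_0}\otimes S^2G\to A_3\to0.\label{q}
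\end{gather}
For $0<i<N$, let $U^i=\HH^i_*(S^2G)$, which is a module of finite length.
Let $p_i$ and $q_i$ be the maps induced on $\HH^i_*$ by $p$ and $q$.

\begin{lemma}\label{key}
For $0<i<N$, the cokernel of $q_ip_i$ is $M\otimes_RU^i$.
\end{lemma}

\begin{proof}
For local sections $x$ of $\ol{F_1}$ and $g,g'$ of $G$,
\[
qp(x\otimes gg')=\phi(x)\otimes gg'+g\otimes\phi(x)g'+g'\otimes\phi(x)g .
\]
The last two terms together define a map which factors through the ACM
bundle $\ol{F_1}\otimes\ol{F_0}\otimes G$, so they contribute nothing on
$\HH^i_*$. Hence $q_ip_i$ is the map
$\bigoplus U^i(-b_j)\to\bigoplus U^i(-a_l)$ with matrix $\phi$, and $\phi$
is a presentation of $M$.
\end{proof}

The next lemma is used only in rank five. Let
\[
\epsilon_k:\HH^i_*(\Lambda^kE)\to\HH^{i+k}_*(S^kG)\to
\HH^{i+2k}_*((\Lambda^kE)(-kd))
\]
be the composite of all the connecting maps of (\ref{K0}) and (\ref{K1}).

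\begin{lemma}\label{CH}
If $E$ has rank five and $N\geq9$, then $\epsilon_2^2=0$ and
$\epsilon_3=0$.
\end{lemma}

\begin{proof}
Let $\beta:E\to G[1]$ and $\gamma:G\to E(-d)[1]$ be the classes of the
sequences (\ref{short}), and put
$\eta=\gamma\beta\in\mathrm{Ext}^2_X(E,E(-d))$. Letting $\eta$ act on one
factor of $E^{\otimes k}$ at a time gives commuting classes
$\eta_1,\dots,\eta_k$. Symmetric polynomials in them act on the summand
$\Lambda^kE$. Write $e_j$ and $h_j$ for the elementary and the complete
symmetric polynomials in these classes.

Up to non-zero scalars, (\ref{K0}) and (\ref{K1}) are obtained by taking the
alternating parts of the $k$-th tensor powers of the complexes
$G\to\ol{F_0}$ and $\ol{F_1}\to G$. So they represent the corresponding
components of $\beta^{\otimes k}$ and $\gamma^{\otimes k}$. Thus
$\epsilon_k$ is a non-zero multiple of cup product with
$e_k=\eta_1\cdots\eta_k$.

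We claim that $e_1$ acts as zero on $\HH^i_*(E^{\otimes k})$. Consider the
following sequence of maps on $\PP^n$:
\[
L:\qquad\cdots\to F_1(-d)\stackrel{\phi}{\to}F_0(-d)
\stackrel{\psi}{\to}F_1\stackrel{\phi}{\to}F_0 .
\]
Its restriction $\ol L$ is a resolution of $E$. The square of its
differential is $f\theta$, where the periodicity map $\theta$ represents
$\pm\eta$ on $\ol L$. Now take \v Cech cochains of a twist of
$L^{\otimes k}$ for the standard affine cover. The total differential $D$
satisfies $D^2=f\sum\theta_j$. A cocycle on $X$ lifts to a cochain $\xi$
with $D\xi=f\xi'$. Applying $D$ again gives $(\sum\theta_j)\xi=D\xi'$, which
proves the claim.

Next, let $T$ be a $5\times5$ matrix over a commutative
$\mathbb C$-algebra, and let $c_j(T)$ be the trace of $\Lambda^jT$. On the
$k$-th exterior power one has the identity
\[
\sum_{j=0}^{6-k}(-1)^jc_j(T)\,h_{6-k-j}(T_1,\dots,T_k)=0,
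\]
where $T_i$ is $T$ acting on the $i$-th factor. It suffices to check this
for diagonal complex matrices. On a basis vector, the left side is then, up
to sign, the elementary symmetric polynomial of degree $6-k$ in the
remaining $5-k$ eigenvalues, which is zero.

A Dolbeault representative of $\eta$ is locally a matrix of $(0,2)$-forms.
These commute, so the identity applies to $\eta$. For $1\leq j\leq4$, the
class of $c_j(\eta)$ lies in $\HH^{2j}(\OX(-jd))=0$. Hence $h_{6-k}$ kills
the cohomology of all twists of $\Lambda^kE$ for $k=2,3$. Modulo $e_1$ we
have $h_4\equiv e_2^2$ when $k=2$, and $h_3\equiv e_3$ when $k=3$.
\end{proof}

\section{Minimal generators of ACM bundles}

We keep the notation of the previous section. Elements of graded modules are
taken to be homogeneous.

\begin{lemma}\label{zeros}
If $x\in M\setminus\mm M$, then the zero locus of $x$ has codimension at
least three in $X$.
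\end{lemma}

\begin{proof}
Write $\Omega^j$ for $\Omega^j_{\PP^n}|_X$. We have exact sequences
\begin{gather*}
0\to\Omega^1\to\OX(-1)^{n+1}\to\OX\to0,\\
0\to\Omega^2\to\OX(-2)^{\binom{n+1}{2}}\to\Omega^1\to0,\\
0\to\OX(-d)\to\Omega^1\to\Omega^1_X\to0,\\
0\to\Omega^1_X(-d)\to\Omega^2\to\Omega^2_X\to0 .
\end{gather*}
Tensor them with $E$. The first gives $\HH^1_*(E\otimes\Omega^1)=M/\mm M$
and $\HH^2_*(E\otimes\Omega^1)=0$. The third then gives
$\HH^2_*(E\otimes\Omega^1_X)=0$. From the second and the fourth we obtain
injections
\[
M/\mm M\hookrightarrow\HH^2_*(E\otimes\Omega^2)
\hookrightarrow\HH^2_*(E\otimes\Omega^2_X).
\]
These maps are defined for every ACM bundle, including $\OX$, and are
functorial. Applying this to $x:\OX\to E(a)$, where $a=\deg x$, we see that
\[
\HH^2(\Omega^2_X)\stackrel{x}{\to}\HH^2(E(a)\otimes\Omega^2_X)
\]
is non-zero. Since $N\geq5$, its source is one-dimensional by the Lefschetz
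hyperplane theorem, so the map is injective. By Serre duality, contraction
with $x$ is a surjection
\[
\HH^{N-2}(E^\vee(-a)\otimes\Omega^{N-2}_X)\to\HH^{N-2}(\Omega^{N-2}_X).
\]

Suppose that $x$ vanishes on an irreducible subvariety $Y$ of dimension
$N-2$, and let $\widetilde Y$ be a resolution of singularities of $Y$. Then
every class in $\HH^{N-2}(\Omega_X^{N-2})$ pulls back to zero on
$\widetilde Y$. This is false for the $(N-2)$-th power of the hyperplane
class, whose integral over $\widetilde Y$ is $\deg Y$.
\end{proof}

\begin{cor}\label{free}
Suppose that $x_1,\dots,x_l$ belong to a minimal system of generators of $M$
and span a subsheaf of $E$ of rank at most two. Then they are linearly
independent over $R$.
\end{cor}

\begin{proof}
Let $\mathcal L\subset E$ be the saturation of this subsheaf, so that
$\mathcal L$ is reflexive. We show that $\HH^0_*(\mathcal L)$ is free. In
rank one, $\mathcal L$ is a line bundle and this is clear.

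In rank two, let $X^\circ$ be the complement of the zero locus of $x_1$, and
let $a=\deg x_1$. On $X^\circ$, the sheaf $\mathcal L/\OX(-a)$ is a
saturated rank one subsheaf of the vector bundle $E/\OX(-a)$. So it is
invertible, and hence it is the restriction of some $\OX(t)$. By Lemma
\ref{zeros} we have $\HH^1_*(X^\circ,\OX)=\HH^1_*(X,\OX)=0$. Therefore$\mathcal L$ is isomorphic to $\OX(-a)\oplus\OX(t)$ on $X^\circ$, and by
reflexivity on $X$.

The $x_i$ are linearly independent modulo $\mm M$, hence also modulo
$\mm\HH^0_*(\mathcal L)$. They are thus part of a basis of the free module
$\HH^0_*(\mathcal L)$.
\end{proof}

\begin{lemma}\label{nonzero}
If $E$ is reduced of rank four, then the module $Q_3$ of (\ref{Q}) is
non-zero for at least one of the bundles $E$, $E^\vee$.
\end{lemma}

\begin{proof}
Let $\tau$ be the image of the pairing $M^\vee\otimes M\to R$. It is a
non-zero ideal contained in $\mm$. Fix an isomorphism
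$\det:\Lambda^4E\cong\OX(c)$. It identifies $\Lambda^3E$ with $E^\vee(c)$
and $\Lambda^3E^\vee$ with $E(-c)$.

Suppose that both modules vanish. Then $M^\vee$ is generated by the
functionals $\det(x_1\wedge x_2\wedge x_3\wedge-)$ with $x_i\in M$, and $M$
is generated by the elements $x$ which correspond to products
$y_1\wedge y_2\wedge y_3$ with $y_i\in M^\vee$. For such elements,
\[
\det(x_1\wedge x_2\wedge x_3\wedge x)
=\pm\det\bigl(y_i(x_j)\bigr)_{1\leq i,j\leq3}\in\tau^3 .
\]
So $\tau=\tau^3$, which contradicts Nakayama's lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}

An ACM bundle is split exactly when its module of sections has as many
minimal generators as its rank. A minimal resolution on $\PP^n$ restricts to
a minimal resolution on a general linear subspace. We may therefore assume
that $n=8$ in (1) and that $n=10$ in (2).

\begin{proof}[Proof of Theorem \ref{main} (1)]
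Here $N=7$. Suppose that $E$ is not split. By the rank three case of Theorem
\ref{Tri}, $E$ is reduced. By Lemma \ref{nonzero}, after replacing $E$ by
its dual if necessary, we have $Q_3\neq0$. Write $\Lambda^4E=\OX(c)$.

\smallskip
{\it Step 1: the module $U^2$ is cyclic.}
The bundle $\Lambda^3E=E^\vee(c)$ is ACM. As $N-3=4$, formulas (\ref{A}) and
(\ref{B}) give
\[
\HH^3_*(A_3)=\HH^3_*(B_3)=\HH^4_*(B_3)=0 .
\]
By (\ref{p}) and (\ref{q}), the maps $q_3$, $p_2$ and $p_3$ are surjective.
Lemma \ref{key} now shows that $M\otimes U^3=0$, so $U^3=0$. Since $p_3$ is
surjective, $\HH^3_*(S^3G)=0$ as well. Thus
$\coker q_2=\HH^2_*(A_3)\cong Q_3$. Since $p_2$ is surjective, Lemma
\ref{key} gives an isomorphism of graded modules
\begin{equation}\label{iso}
M\otimes U^2\cong Q_3 .
\end{equation}
Now $Q_3$ is a non-zero quotient of $M^\vee(c)$. Therefore
\[
0<\rho\,\mu(U^2)=\mu(Q_3)\leq\mu(M^\vee)=\rho .
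\]
It follows that $U^2$ is generated by a single non-zero element, say of
degree $s$, and that $M^\vee(c)\to Q_3$ is bijective modulo $\mm$. Comparing
the degrees of the generators in (\ref{iso}), we can number the $b_i$ so
that
\[
a_i+b_i=\kappa:=d-s-c\qquad\text{for all }i .
\]

\smallskip
{\it Step 2: the degree of the generator.}
By Riemann-Roch, the Hilbert polynomials of $E$ and of $\OX^3\oplus\OX(c)$
have the same two leading coefficients. In terms of (\ref{res}), this says
that
\[
\sum_i(e^{-a_iz}-e^{-b_iz})\equiv(1-e^{-dz})(4+cz)\pmod{z^3}.
\]
So $\sum(b_i-a_i)=4d$ and $\sum(b_i^2-a_i^2)=4d^2-2dc$. The second sum is
$\kappa$ times the first, whence $\kappa=d-c/2$ and $c=-2s$. In particular
$c$ is even. Twisting $E$, we may assume that $c=0$. Then $s=0$, and
$a_i+b_i=d$ for all $i$. Thus both $M$ and $M^\vee$ have generators in the
degrees $a_i$ and non-trivial relations in the degrees $d-a_i$.

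\smallskip
{\it Step 3: a relation of low degree.}
Since $U^2$ is non-zero in degree zero, (\ref{B}) gives
$\HH^4((\Lambda^2E)(-2d))\neq0$. By Serre duality,
\[
\HH^3\bigl(\omega_X\otimes\Lambda^2(E^\vee(d))\bigr)\neq0 .
\]
Theorem \ref{LP} shows that $E^\vee(d)$ is not ample. On the other hand,
$E^\vee(a)$ is globally generated for $a=\max a_i$. Hence $a\geq d$.

So each of $M$ and $M^\vee$ has a non-trivial relation of degree
$d-a\leq0$ among its minimal generators. The coefficients of such a relation
lie in $\mm$, so only generators of negative degree occur in it.

Let $\mathcal L\subset E$ and $\mathcal L'\subset E^\vee$ be the subsheaves
spanned by the generators of negative degree. As $R$ vanishes in negative
degrees, $\mathcal L$ and $\mathcal L'$ pair to zero. Their ranks therefore
add up to at most four, and one of them has rank at most two. This
contradicts Corollary \ref{free}, applied to $E$ or to $E^\vee$.
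\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Here $N=9$. By part (1), it is enough to show that $E$ cannot be reduced.
Suppose that it is, and write $T^i(E)=\HH^i_*(\Lambda^2E)$. We suppress
shifts of grading, which play no role in this proof.

By (\ref{Q}), (\ref{A}) and (\ref{B}), the map
$\epsilon_2:T^i(E)\to T^{i+4}(E)$ is surjective for $i=0$, bijective for
$1\leq i\leq4$, and injective for $i=5$. Its square is zero by Lemma
\ref{CH}. Hence
\[
T^1(E)=T^4(E)=T^8(E)=0,
\]
and the same holds for $E^\vee$. As $\Lambda^3E$ is a twist of
$\Lambda^2E^\vee$, we get
\[
U^6\cong T^4(E)=0,\qquad \HH^6_*(B_3)\cong T^8(E^\vee)=0 .
\]
The second vanishing makes $p_5$ surjective. The first makes the third arrow
injective in the factorization
\[
\HH^3_*(\Lambda^3E)\stackrel{\sim}{\to}\HH^5_*(A_3)\to\HH^6_*(S^3G)
\to\HH^7_*(B_3)\hookrightarrow\HH^9_*(\Lambda^3E)
\]
of $\epsilon_3$. Since $\epsilon_3=0$, the second arrow is zero, and so
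$\coker q_5=\HH^5_*(A_3)\cong T^3(E^\vee)$. We also have $U^5\cong T^3(E)$.
Lemma \ref{key} now yields
\[
M\otimes T^3(E)\cong T^3(E^\vee).
\]
In the same way, $M^\vee\otimes T^3(E^\vee)\cong T^3(E)$. Counting
generators gives $\mu(T^3(E))=\rho^2\mu(T^3(E))$. As $\rho\geq5$, we
conclude that $T^3(E)=T^3(E^\vee)=0$.

Finally, $T^2(E)\cong T^6(E)$ is Serre dual to $T^3(E^\vee)$, so it vanishes
too. By Theorem \ref{Tri}, $E$ is split. This contradicts the assumption
that $E$ is reduced.
\end{proof}

\end{document}
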